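\documentclass[10pt, letterpaper]{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Frob}{\operatorname{Frob}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\HP}{\operatorname{HP}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\pr}{\operatorname{pr}}

\begin{document}

\title{Zeros and Poles of Partial Toric $L$-functions}
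\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Haessig expressed partial toric $L$-functions through twisted determinants on $p$-adic cohomology. We remove the twist by decomposing the cohomology under a generalized wreath product of symmetric groups. In the non-degenerate case this writes the $L$-function as a quotient of two polynomials of explicit degrees. For every prime $p$, their Newton polygons lie on or above explicit Hodge polygons with the same endpoints.

We show that these bounds are optimal for every choice of field extensions, by giving families in which the two polynomials are generically coprime and both Hodge polygons are attained. We also prove that for large Newton polytopes, outside the classical case and a few characteristics, the generic partial $L$-function has both zeros and poles.
\end{abstract}

\tableofcontents

\section{Introduction}

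Let $f$ be a Laurent polynomial in $x_1,\dots,x_n$ over $\F_q$, where $q=p^a$, and let $\psi$ be a nontrivial additive character of $\F_p$. Given positive integers $\bd=(d_1,\dots,d_n)$, put $d:=\lcm(d_1,\dots,d_n)$ and $N:=d_1+\dots+d_n$. The partial toric exponential sums of $f$ and their $L$-function are
\[
S_k(f,\bd):=\sum_{x_i\in\F_{q^{kd_i}}^*}\psi\big(\Tr_{\F_{q^{kd}}/\F_p}f(x)\big),\qquad
L(\bd,f/\F_q,T):=\exp\Big(\sum_{k\ge1}S_k(f,\bd)\frac{T^k}{k}\Big).
\]
A common factor of the $d_i$ can be absorbed into $q$, so \emph{we assume throughout that $\gcd(d_1,\dots,d_n)=1$}. The classical case is then $d=1$.

These sums are governed by the unfolded polynomial
\[
G(y):=\sum_{l\in\Z/d\Z}f(y_{(l)}),\qquad y_{(l)}:=(y_{1,\,l\bmod d_1},\dots,y_{n,\,l\bmod d_n}),
\]
which has $N$ variables and is invariant under the shift $\sigma\colon l\mapsto l+1$. Haessig \cite[Theorem 1.2]{H1} wrote the $L$-function as an alternating product of $\sigma$-twisted determinants on the Dwork cohomology $H^\bullet(B,D)$ of $G$. A twisted determinant need not be a polynomial, even in finite dimension. Thus \cite{H1} leaves open whether $L^{(-1)^{n-1}}$ is a polynomial when $G$ is non-degenerate, and what the Newton-over-Hodge theorem should be. We answer both questions.

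Our starting point is that $G$ has many more symmetries than $\sigma$. Let $\Gamma$ be the group of all permutations of $\Z/d\Z$ that preserve congruence modulo $d_i$ for every $i$. Let $\cR$ be the set of irreducible representations $\rho$ of $\Gamma$ whose character satisfies $\chi_\rho(\sigma)\ne0$.

\begin{theorem}\label{thm:untwist}
The set $\cR$ has exactly $d$ elements. The value $\chi_\rho(\sigma)$ is $1$ for $\lceil d/2\rceil$ of them and $-1$ for the others. For every $f$, each $\rho\in\cR$ cuts out a Frobenius-stable direct summand $H^m_\rho$ of $H^m(B,D)$, and
\[
L(\bd,f/\F_q,T)^{(-1)^{n-1}}=\frac{P_+(T)}{P_-(T)},\qquad P_\pm:=\prod_{\chi_\rho(\sigma)=\pm1}P_\rho,
\]
where $P_\rho(T):=\prod_{m=0}^N\det(I-T\Frob_q^m\mid H^m_\rho)^{(-1)^{N-m}}$ is formed from ordinary determinants.
\end{theorem}

Write $\Delta(f)$ for the convex hull of the origin and the support of $f$. Set $\Delta:=\Delta(G)\subset\R^N$ and $M:=\R_{\ge0}\Delta\cap\Z^N$, and let $w(u):=\min\{c\ge0: u\in c\Delta\}$ be the weight of $u\in M$. As in \cite{H1}, we call $f$ \emph{$\bd$-non-degenerate} if $G$ is non-degenerate with respect to $\Delta$. The group $\Gamma$ acts on $\Z^N$ by permutation matrices, and we define
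\begin{equation}\label{eq:h}
h_\rho(t):=\frac1{|\Gamma|}\sum_{g\in\Gamma}\chi_\rho(g)\det(I-tg)\sum_{u\in M,\ gu=u}t^{w(u)},\qquad h_\pm:=\sum_{\chi_\rho(\sigma)=\pm1}h_\rho .
\end{equation}
For a finite sum $h=\sum_j h_jt^j$ with $h_j\in\Z_{\ge0}$, let $\HP(h)$ be the convex polygon which starts at the origin and has a side of slope $j$ and horizontal length $h_j$ for each $j$.

\begin{theorem}[Newton over Hodge]\label{thm:NH}
Let $p$ be any prime, and let $f$ be $\bd$-non-degenerate with $\dim\Delta=N$. For each $\rho\in\cR$, the series $h_\rho$ is a finite sum with coefficients in $\Z_{\ge0}$, and $P_\rho\in\Z[\zeta_p][T]$ has degree $h_\rho(1)$. The $q$-adic Newton polygon of $P_\rho$ lies on or above $\HP(h_\rho)$ and has the same endpoints. The same holds for $P_\pm$ and $h_\pm$. If $p\nmid d$, then
\[
\deg P_+-\deg P_-=n!\Vol\Delta(f).
\]
\end{theorem}

For $d=1$ this is the theorem of Adolphson and Sperber \cite{AS}. The main difficulty in general is that $p$ may divide $|\Gamma|$, so that one cannot average over $\Gamma$ integrally.

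It remains to see whether $P_+$ and $P_-$ cancel. Fix $p$ and a lattice polytope $\Pi\subset\R^n$ containing the origin. A property holds for \emph{almost all $f$ supported on $\Pi$} if the proportion of such $f$ over $\F_{p^a}$ which have it tends to $1$ as $a\to\infty$. Let $\mathbf e_1,\dots,\mathbf e_n$ be the standard basis of $\R^n$.

\begin{theorem}\label{thm:generic}
Suppose that $p\nmid2d$ and that $\Pi$ contains a translate of $\prod_i[0,22d_i]$. The following hold for almost all $f$ supported on $\Pi$.
\begin{enumerate}
\item Every $P_\rho$ is a polynomial with at least four reciprocal roots of absolute value $q^{N/2}$, and these are simple reciprocal roots of $P_+P_-$. In particular, if $d>1$ then $L(\bd,f/\F_q,T)$ has both zeros and poles.
\item Assume in addition one of the following:
\begin{enumerate}
\item the origin is interior to $\Pi$, and some Laurent polynomial over $\overline\F_p$ with Newton polytope $\Pi$ is $\bd$-non-degenerate;
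\item $p>d_i$ and $\pm d_i\mathbf e_i\in\Pi$ for all $i$.
\end{enumerate}
Then all reciprocal roots of $P_+P_-$ have absolute value $q^{N/2}$. Hence $P_+/P_-$ is in lowest terms.
\end{enumerate}
\end{theorem}

Parts (1) and (2b) do not assume non-degeneracy, which for many polytopes never holds (Section \ref{sec:examples}). Our last theorem shows that, for every $\bd$, Theorem \ref{thm:NH} is optimal as a bound for the reduced numerator and denominator of the $L$-function.

\begin{theorem}\label{thm:sharp}
Let $\delta$ be a positive integer and $\Pi_\delta:=\{u\in\R^n:\sum|u_i|\le\delta\}$. Let $p\equiv1\pmod\delta$ and $p\nmid d$. Suppose that either
\[
\textup{(i)}\ \ \delta\ge11N,\qquad\text{or}\qquad\textup{(ii)}\ \ d_1\mid d_2\mid\dots\mid d_n,\quad \delta>10n,\quad \delta\nmid d .
\]
Then almost all $f$ supported on $\Pi_\delta$ are $\bd$-non-degenerate, have $P_+$ and $P_-$ coprime, and have the Newton polygons of $P_\pm$ equal to $\HP(h_\pm)$.
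\end{theorem}

Some lower bound on the size of $\Pi$ is needed for coprimality (Section \ref{sec:examples}). Outside case (ii), we do not know whether it can be taken independent of $\bd$. When the origin is on the boundary of $\Pi$, we have not determined the cancellation among reciprocal roots of smaller absolute value.

We close with the relation to earlier work. The unfolding is due to Faltings (see \cite{W2}), and rationality to Wan \cite{W3}. The closest result to ours is in Haessig's sequel \cite{H2}. There he factors the twisted Fredholm determinant using the eigenspaces of $\sigma$, and bounds from below the Newton polygons of the reduced numerator and denominator of the $L$-function. His bounds apply to all $f$ and to characters of $p$-power order. They come from estimates on the infinite-dimensional space $B$, and do not give degrees or endpoints.

The hook representations in Section \ref{sec:group} extend the use of Adams operations in \cite{W2, FW, RL}. The series \eqref{eq:h} is a weighted form of Stapledon's equivariant $h^*$-series \cite{St}. Theorems \ref{thm:untwist} and \ref{thm:NH} are proved $p$-adically. Theorems \ref{thm:generic} and \ref{thm:sharp} use Katz's $\ell$-adic method of moments \cite{K3}, and depend through \cite{GT, BNRT} on the classification of finite simple groups.

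\section{The symmetry group of $G$}\label{sec:group}

The group $\Gamma$ is a generalized wreath product in the sense of \cite{BPRS}. It acts faithfully on the index set $Y:=\{(i,j):1\le i\le n,\ j\in\Z/d_i\Z\}$, and hence on $\Z^Y=\Z^N$. It acts on series by $g(y^u)=y^{gu}$ and on points by $(gy)_{gv}=y_v$. Since $\Gamma$ permutes the summands of $G$, it preserves $G$, $\Delta$, $M$ and $w$. Let $\sgn(g)$ be the sign of $g$ on $Y$, so that $\sgn(\sigma)=(-1)^{N-n}$.

\begin{lemma}\label{lem:wreath}
Consider a finite group $\Gamma_1^e\rtimes\Gamma_2$, where $\Gamma_2$ permutes the $e$ factors. Let $\sigma_0=(\sigma_1,1,\dots,1)\sigma_2$, where $\sigma_2\in\Gamma_2$ acts on the factors as an $e$-cycle. For irreducible representations $\rho_i$ of $\Gamma_i$, the representations $\rho_1^{\otimes e}\otimes\rho_2$ are irreducible and distinct, with trace $\chi_{\rho_1}(\sigma_1)\chi_{\rho_2}(\sigma_2)$ at $\sigma_0$. All other irreducible characters vanish at $\sigma_0$.
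\end{lemma}

\begin{proof}
Here $\Gamma_2$ acts on $\rho_1^{\otimes e}$ by permuting the factors, which gives the stated trace. By Clifford theory, the $\rho_1^{\otimes e}\otimes\rho_2$ are the distinct irreducible representations lying over $\rho_1^{\otimes e}$. Any other irreducible representation is induced from the stabilizer of a tensor product with unequal factors. That stabilizer is not transitive on the factors, so it contains no conjugate of $\sigma_0$.
\end{proof}

\begin{lemma}\label{lem:hooks}
We have $|\cR|=d$. Each $\rho\in\cR$ is realizable over $\Q$ and has $\chi_\rho(\sigma)=\pm1$. The sum of these $d$ signs is $1$ for odd $d$ and $0$ for even $d$.
\end{lemma}

\begin{proof}
A permutation which preserves congruence modulo two divisors of $d$ also preserves congruence modulo their gcd and lcm. So it suffices to treat the group $\Gamma(\mathcal L)$ preserving congruence modulo every element of $\mathcal L$, where $\mathcal L\ni1,d$ is a set of divisors of $d$ closed under gcd and lcm. We use induction on $d$, the case $d=1$ being clear.

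Let $d'$ be maximal for divisibility in $\mathcal L\setminus\{d\}$, and put $\mathcal L':=\{x\in\mathcal L:x\mid d'\}$. Each $x\in\mathcal L\setminus\mathcal L'$ has $\lcm(x,d')=d$. By distributivity, the gcd $e$ of these $x$ satisfies $\lcm(e,d')=d$, and $x=\lcm(e,\gcd(x,d'))$. Thus $\mathcal L$ is generated by $\mathcal L'$ and $e$.

Put $e':=\gcd(e,d')$ and $m:=e/e'=d/d'$. Identify $\Z/d\Z$ with $\Z/d'\Z\times\{0,\dots,m-1\}$ by
\[
l\mapsto\big(l\bmod d',\ \lfloor(l\bmod e)/e'\rfloor\big).
\]
The elements of $\Gamma(\mathcal L)$ are then the maps $(l',b)\mapsto(g'l',s_{l'\bmod e'}(b))$ with $g'\in\Gamma(\mathcal L')$ and $s_j$ in the symmetric group $\fS_m$. Hence $\Gamma(\mathcal L)=\fS_m^{e'}\rtimes\Gamma(\mathcal L')$. For the element $\sigma$, the map $g'$ is the shift, one $s_j$ is an $m$-cycle, and the other $s_j$ are trivial.

The irreducible representations of $\fS_m$ are realizable over $\Q$. On an $m$-cycle, the hook $(m-j,1^j)$ has character $(-1)^j$ for $0\le j<m$, and all other irreducible characters vanish. Lemma \ref{lem:wreath} completes the induction.
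\end{proof}

For $\rho\in\cR$ we may therefore choose an idempotent $\varepsilon_\rho\in\Q[\Gamma]$ which has rank one on $\rho$ and is zero on every other irreducible representation. Let $c$ be a class function on $\Gamma$, extended linearly to $\Q[\Gamma]$. Expanding $c$ in irreducible characters gives
\begin{equation}\label{eq:class}
c(\varepsilon_\rho)=\frac1{|\Gamma|}\sum_{g\in\Gamma}\chi_\rho(g)c(g),\qquad c(\sigma)=\sum_{\rho\in\cR}\chi_\rho(\sigma)\,c(\varepsilon_\rho).
\end{equation}

\section{Removing the twist}\label{sec:untwist}

We recall the Dwork complex of $G$ from \cite{AS} and \cite[Sections 3 and 8]{H1}. Let $\gamma$ be a zero of $\sum_it^{p^i}/p^i$ with $\ord_p\gamma=1/(p-1)$. Put $\theta(t):=E(\gamma t)$, where $E$ is the Artin--Hasse exponential, and identify $\psi(1)$ with $\theta(1)$. Choose an integer $\kappa\ge1$ with $w(M)\subseteq\frac1\kappa\Z$. Let $K:=\Q_q(\gamma^{1/\kappa})$, with ring of integers $\cO$, and let $\tau$ be the Frobenius of $\Q_q$, extended to fix the uniformizer $\gamma^{1/\kappa}$. Let $B$ be the Banach space over $K$ with orthonormal basis $e_u:=\gamma^{w(u)}y^u$ for $u\in M$, and let $B^\circ$ be its unit ball.

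Write $G=\sum a_uy^u$, let $\hat a_u$ be the Teichm\"uller lift of $a_u$, and put
\[
F(y):=\prod_u\theta(\hat a_uy^u),\qquad\alpha:=\tau^{-1}\circ\psi_p\circ F,\qquad\alpha_a:=\alpha^a,
\]
where $\psi_p(\sum A_uy^u)=\sum A_{pu}y^u$. Unlike \cite{H1}, we collect equal monomials of $G$ before lifting; by Proposition \ref{prop:trace}, the twisted traces are the same. The coefficients of $y^u$ in $F$ and in $F^{-1}$ are divisible by $\gamma^{w(u)}$. So the coefficient of $e_{u'}$ in $\alpha(e_u)$ vanishes unless $pu'-u\in M$, and then its valuation is at least
\begin{equation}\label{eq:matrix}
\frac{w(pu'-u)+w(u)-w(u')}{p-1}\ \ge\ \max\Big(w(u'),\frac{w(u)-w(u')}{p-1}\Big)\ \ge\ \frac{w(u)}p .
\end{equation}

For $v\in Y$, define the commuting operators
\begin{equation}\label{eq:D}
D_v:=y_v\frac{\partial}{\partial y_v}+\sum_{m\ge0}\sum_u\gamma_mp^mu_v\hat a_u^{p^m}y^{p^mu},\qquad\gamma_m:=\sum_{i=0}^m\frac{\gamma^{p^i}}{p^i}.
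\end{equation}
One has $\ord_p(\gamma_mp^m)\ge\frac{p^{m+1}}{p-1}-1$ and $\alpha D_v=pD_v\alpha$. The Koszul complex of the $D_v$ is $\Omega^m:=B\otimes\wedge^mK^Y$, and its cohomology is $H^\bullet(B,D)$. It carries the completely continuous chain map $\Frob_q^m:=q^{N-m}\alpha_a\otimes1$.

Every $g\in\Gamma$ commutes with $\alpha$ and satisfies $gD_v=D_{gv}g$. We let $g$ act on $\Omega^m$ by $\sgn(g)\,g\otimes\wedge^mg$. This action commutes with the differential and with Frobenius, and on $\Omega^N\cong B$ it is the original action. Define $H^m_\rho:=\varepsilon_\rho H^m(B,D)$.

For $g\in\Gamma$ let
\[
W_k(g):=\{y\in(\overline\F_q^*)^Y:y_v^{q^k}=y_{gv}\text{ for all }v\}.
\]
Since $G$ is invariant, it maps $W_k(g)$ into $\F_{q^k}$. Put $S_k(g):=\sum_{y\in W_k(g)}\psi(\Tr_{\F_{q^k}/\F_p}G(y))$. The next result extends \cite[Theorem 4.4]{H1}, by the same method.

\begin{proposition}\label{prop:trace}
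We have $S_k(\sigma)=S_k(f,\bd)$, and $S_k(g)=\det(q^kI-g)\Tr(g\alpha_a^k\mid B)$ for all $g\in\Gamma$.
\end{proposition}

\begin{proof}
The map $y\mapsto y_{(0)}$ is a bijection from $W_k(\sigma)$ to $\prod_i\F_{q^{kd_i}}^*$, and on $W_k(\sigma)$ we have $G(y)=\Tr_{\F_{q^{kd}}/\F_{q^k}}f(y_{(0)})$. This gives the first claim.

Write $\prod_{s=0}^{ak-1}F^{\tau^s}(y^{p^s})=\sum_{u\in M}C_uy^u$. Let $\hat y$ be the Teichm\"uller lift of $y\in W_k(g)$. Then $(\hat a_u\hat y^u)^{q^k}=\hat a_{gu}\hat y^{gu}$. Applying the splitting property of $\theta$ to each $g$-orbit of monomials gives $\sum C_u\hat y^u=\psi(\Tr G(y))$.

The group $W_k(g)$ is the kernel of a separable isogeny. Its character group is $\Z^N/(q^kI-g)\Z^N$, of order $\det(q^kI-g)$. Moreover $(q^kI-g)^{-1}=\sum_{j\ge0}q^{-k(j+1)}g^j$ preserves the cone over $\Delta$, so $(q^kI-g)u\in M$ forces $u\in M$. By orthogonality of characters,
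\[
S_k(g)=\det(q^kI-g)\sum_{u\in M}C_{q^ku-gu}.
\]
The terms of the last sum are the diagonal entries of $\alpha_a^kg$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:untwist}]
The assertions about $\cR$ are Lemma \ref{lem:hooks}. By Proposition \ref{prop:trace},
\[
c_k(g):=\sum_m(-1)^{N-m}\Tr\big(g(\Frob_q^m)^k\mid\Omega^m\big)=(-1)^N\sgn(g)S_k(g).
\]
This is a class function, and $c_k(\sigma)=(-1)^nS_k(f,\bd)$.

For each nonzero eigenvalue of Frobenius, the generalized eigenspaces form a finite-dimensional $\Gamma$-stable direct summand of the complex \cite{Se}. Determinants on cohomology are, as usual, the products over these summands. Alternating traces may therefore be computed on the complex, and
\begin{equation}\label{eq:Prho}
P_\rho(T)=\exp\Big(-\sum_{k\ge1}c_k(\varepsilon_\rho)\frac{T^k}k\Big)\in\Q(\zeta_p)[[T]].
\end{equation}
Now apply \eqref{eq:class} to each $c_k$.
\end{proof}

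\section{An equivariant basis}\label{sec:basis}

In this section and the next, $f$ is $\bd$-non-degenerate and $\dim\Delta=N$. The monomial basis of cohomology used in \cite{AS} need not span a $\Gamma$-stable space. We construct a replacement which does.

The reduction $R:=B^\circ/\gamma^{1/\kappa}B^\circ$ is an $\F_q$-algebra graded by $w$. It has basis $\bar e_u$, and $\bar e_u\bar e_{u'}$ equals $\bar e_{u+u'}$ if $w(u+u')=w(u)+w(u')$ and is zero otherwise. Put
\[
z_v:=\sum_{w(u)=1}u_va_u\bar e_u .
\]
Let $A:=\F_q[X_v:v\in Y]$, with each $X_v$ of degree one. The homomorphism $A\to R$ sending $X_v$ to $z_v$ is $\Gamma$-equivariant. By non-degeneracy, $R/(z_v:v\in Y)$ is finite-dimensional \cite{Ko, AS}, so $R$ is a finite $A$-module.

We use the Brauer quotient; see \cite{Br}. For a $p$-subgroup $Q\le\Gamma$ and an $\F_q[\Gamma]$-module $J$, it is
\[
J(Q):=J^Q\Big/\sum_{Q'<Q}\Tr_{Q'}^Q(J^{Q'}),
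\]
where $\Tr_{Q'}^Q$ is the sum over cosets. If $Q$ permutes a basis of $J$, then the fixed basis vectors give a basis of $J(Q)$. Hence the natural maps $J(Q)\otimes J'(Q)\to(J\otimes J')(Q)$ and $J^*(Q)\to J(Q)^*$ are bijective for finite-dimensional permutation modules. The same follows for their direct summands, which are called \emph{$p$-permutation modules}. The next lemma is known, and we include its short proof.

\begin{lemma}\label{lem:split}
A map $\phi\colon J\to J'$ of $p$-permutation modules is split injective if $\phi(Q)$ is injective for every $p$-subgroup $Q$.
\end{lemma}

\begin{proof}
By duality, it is enough to show that $\phi$ has a section when every $\phi(Q)$ is surjective. In that case $J^Q\to J'^Q$ is surjective for every $Q$, by induction on $|Q|$.

Let $\Gamma_p$ be a Sylow $p$-subgroup. The modules $\F_q[\Gamma_p/Q]$ are indecomposable, so by Krull--Schmidt the restriction of $J'$ to $\Gamma_p$ is a sum of such modules. Lifting the generator of each summand to $J^Q$ gives a $\Gamma_p$-equivariant section. Now average over $\Gamma/\Gamma_p$.
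\end{proof}

\begin{lemma}\label{lem:free}
For every $p$-subgroup $Q$, the ring $R(Q)$ is a free graded $A(Q)$-module.
\end{lemma}

\begin{proof}
Let $r$ be the number of $Q$-orbits in $Y$. Then $A(Q)$ is the polynomial ring in the $r$ orbit products of the $X_v$. Since $R$ is finite over the Noetherian ring $A^Q$, so is $R^Q$. Thus $R(Q)$ is finite over $A(Q)$.

The ring $R(Q)$ has basis $\bar e_u$ for $u\in M^Q$, with the multiplication rule of $R$. So it is the quotient of the semigroup ring of
\[
\{(u,j)\in M^Q\times\tfrac1\kappa\Z:\ j\ge w(u)\}
\]
by the monomial $(0,1/\kappa)$. This semigroup consists of all lattice points in the cone over $\Delta^Q\times\{1\}$. The fixed polytope $\Delta^Q$ is the image of $\Delta$ under averaging over $Q$, so it is rational of dimension $r$. By Hochster's theorem \cite{Ho}, the semigroup ring is a Cohen--Macaulay domain of dimension $r+1$. Hence $R(Q)$ is Cohen--Macaulay of dimension $r$, and is therefore free over $A(Q)$.
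\end{proof}

Let $B_j^\circ$ be the $\cO$-span of the $e_u$ with $w(u)=j$.

\begin{proposition}\label{prop:basis}
There are $\cO[\Gamma]$-direct summands $V_j^\circ\subseteq B_j^\circ$, almost all zero, such that the reduction $\bar V$ of $V^\circ:=\bigoplus_jV_j^\circ$ makes the multiplication map $A\otimes\bar V\to R$ bijective. For every $g\in\Gamma$,
\begin{equation}\label{eq:char}
\sum_j\Tr(g\mid V_j^\circ)\,t^j=\det(I-tg)\sum_{u\in M,\ gu=u}t^{w(u)}.
\end{equation}
\end{proposition}

\begin{proof}
We first construct $\bar V$ by induction on $j\in\frac1\kappa\Z_{\ge0}$. Suppose that $\F_q[\Gamma]$-direct summands $\bar V_i\subseteq R_i$ have been chosen for $i<j$, so that $\Phi\colon A\otimes\bar V_{<j}\to R$ is bijective in degrees less than $j$. For each $p$-subgroup $Q$, the map
\[
\Phi(Q)\colon A(Q)\otimes\bar V_{<j}(Q)\to R(Q)
\]
is then also bijective in those degrees. So a homogeneous basis of $\bar V_{<j}(Q)$ is linearly independent in $R(Q)/A(Q)_+R(Q)$. By Lemma \ref{lem:free} it is part of an $A(Q)$-basis of $R(Q)$, and so $\Phi(Q)$ is injective in every degree. By Lemma \ref{lem:split}, the degree $j$ part of $\Phi$ is split injective. Take for $\bar V_j$ a $\Gamma$-stable complement to its image. This completes the induction. The resulting space $\bar V\cong R/A_+R$ is finite-dimensional.

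Equivariant maps between permutation modules have a basis indexed by orbits on pairs of basis vectors. Thus such maps lift from $\F_q$ to $\cO$, and so do maps between reductions of direct summands. Since $\cO$ is complete, an equivariant idempotent with image $\bar V_j$ lifts to an equivariant idempotent of $B_j^\circ$. Let $V_j^\circ$ be its image.

In each degree, the isomorphism $A\otimes\bar V\cong R$ lifts to an equivariant map from $\cO[X_v:v\in Y]\otimes V^\circ$ to $\bigoplus_jB_j^\circ$. The lift is bijective by Nakayama's lemma. Comparing graded traces gives \eqref{eq:char}.
\end{proof}

\section{Newton over Hodge}\label{sec:NH}

Put $V_j:=V_j^\circ\otimes K$ and $V:=\bigoplus_jV_j$. The following is an equivariant form of the reduction theory of \cite{AS}.

\begin{proposition}\label{prop:frob}
We have $H^m(B,D)=0$ for $m<N$, and $B=V\oplus\sum_vD_vB$. The semilinear map $\beta$ induced by $\alpha$ on $V\cong H^N(B,D)$ commutes with $\Q[\Gamma]$ and satisfies
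\begin{equation}\label{eq:lattice}
\beta(V^\circ)=\bigoplus_j\gamma^{(p-1)j}V_j^\circ .
\end{equation}
\end{proposition}

\begin{proof}
Let $b_1,\dots,b_r$ be a homogeneous basis of $V^\circ$, with weights $w_1,\dots,w_r$. Fix a rational number $0\le s<1$. In a finite extension of $K$, choose $\eta^{1/\kappa}$ with $\ord_p\eta=s$, taking $\eta^{1/\kappa}=1$ if $s=0$. Let $B(s)$ be the Banach algebra over this extension with orthonormal basis $\eta^{w(u)}e_u$. Its reduction is again $R$, with the residue field extended.

Consider the term of $\eta D_v$ indexed by $(m,u)$ in \eqref{eq:D}. Its coefficient in this basis has valuation at least
\[
s+\frac{p^{m+1}}{p-1}-1-p^mw(u)\Big(s+\frac1{p-1}\Big)\ \ge\ (p^m-1)(1-s),
\]
and the inequality is strict if $w(u)<1$. So $\eta D_v$ has norm at most one on $B(s)$. Its reduction is multiplication by $z_v$ if $s>0$, and is $z_v+y_v\partial/\partial y_v$ if $s=0$. In both cases the elements
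\begin{equation}\label{eq:onb}
\eta^{w_i+|\nu|}D^\nu b_i\qquad(1\le i\le r,\ \nu\in\Z_{\ge0}^Y)
\end{equation}
reduce to $z^\nu\bar b_i$ plus terms of lower degree. By Proposition \ref{prop:basis} these reductions form a basis of $R$. Hence \eqref{eq:onb} is an orthonormal basis of $B(s)$ \cite[\S1]{Se}.

For $s=0$, this identifies $B$ with the free module $K\langle X_v:v\in Y\rangle\otimes V$ over the Tate algebra, with $D_v$ acting as $X_v$. The first two assertions follow. The projection $\pr\colon B\to V$ is continuous and $\Gamma$-equivariant, and $\pr(B^\circ)=V^\circ$. We have $\pr\circ\alpha=\beta\circ\pr$, so $\beta$ commutes with $\Q[\Gamma]$.

Let $x\in V^\circ$. By \eqref{eq:matrix}, $\alpha(x)$ lies in the unit ball of $B(s)$ for every $s<1$. Expanding it in the basis \eqref{eq:onb}, we see that the coefficient of $b_i$ in $\beta(x)$ has valuation at least $sw_i$. Letting $s\to1$ proves the inclusion $\subseteq$ in \eqref{eq:lattice}.

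For the other inclusion, fix $u\in M$ and write $F^{-1}e_{pu}=\sum_{u'}A_{u'}e_{u'}$ with $A_{u'}\in\cO$. By \eqref{eq:matrix}, $\|\alpha(e_{u'})\|\le p^{-w(u')/p}$. So $\sum_{u'}\alpha(A_{u'}e_{u'})$ converges in $B$, and its sum is $\tau^{-1}\psi_p(e_{pu})=\gamma^{(p-1)w(u)}e_u$. Thus the right side of \eqref{eq:lattice} lies in the closure of $\alpha(B^\circ)$. Applying $\pr$, it lies in the closure of $\beta(V^\circ)$. That set is compact, hence closed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:NH}]
Let $\varepsilon\in\Q[\Gamma]$ be any idempotent, and put $\Lambda_j:=\varepsilon V_j\cap V_j^\circ$. The map $\beta$ is bijective on $V$ and commutes with $\varepsilon$. So intersecting \eqref{eq:lattice} with $\varepsilon V=\bigoplus_j\varepsilon V_j$ gives
\[
\beta\Big(\bigoplus_j\Lambda_j\Big)=\bigoplus_j\gamma^{(p-1)j}\Lambda_j .
\]
Let $j_1\le j_2\le\cdots$ be the weights of a homogeneous basis of $\bigoplus_j\Lambda_j$. In this basis, the entries of $\wedge^m\beta$ have $\ord_p$ at least $j_1+\dots+j_m$, with equality when $m=\dim\varepsilon V$. The same then holds for $\wedge^m\beta^a$ with $\ord_q$ in place of $\ord_p$. Therefore $\det(I-T\beta^a\mid\varepsilon V)$ has degree $\dim\varepsilon V$, and its Newton polygon lies on or above
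\begin{equation}\label{eq:HPeps}
\HP\Big(\sum_j\dim(\varepsilon V_j)\,t^j\Big),
\end{equation}
with the same endpoints.

For $\varepsilon=\varepsilon_\rho$ the determinant is $P_\rho$, and the sum in \eqref{eq:HPeps} is $h_\rho$ by \eqref{eq:class} and \eqref{eq:char}. Sums of the orthogonal idempotents $\varepsilon_\rho$ give $P_\pm$ and $h_\pm$. Each $P_\rho$ divides $\det(I-T\beta^a\mid V)$, which is the classical $L$-function of $G$ or its reciprocal. So its reciprocal roots are algebraic integers, and $P_\rho\in\Z[\zeta_p][T]$ by \eqref{eq:Prho}.

Finally, \eqref{eq:class} gives
\[
h_+(t)-h_-(t)=\prod_i(1-t^{d_i})\sum_{u\in M^\sigma}t^{w(u)} .
\]
Suppose that $p\nmid d$. Each monomial occurs in the $f(y_{(l)})$ a number of times dividing $d$, so none cancels in $G$. Thus the map $(u_{i,j})\mapsto(\sum_ju_{i,j})_i$ sends $\Delta$ onto $\Delta(f)$. This map is unchanged by averaging over $\sigma$, so it identifies $\Delta^\sigma$ with $\Delta(f)$. It also identifies $(\Z^N)^\sigma$ with $\prod_id_i\Z$. Counting lattice points in dilates, we find that as $t\to1^-$ the last sum is asymptotic to $n!\Vol\Delta(f)\,(1-t)^{-n}/\prod_id_i$. Hence $h_+(1)-h_-(1)=n!\Vol\Delta(f)$.
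\end{proof}

\section{The generic partial $L$-function}\label{sec:generic}

Fix a prime $\ell\ne p$ and an isomorphism $\overline\Q_\ell\cong\mathbb C$. Let $U$ be a smooth geometrically connected variety over $\F_p$. Suppose given finitely many functions $\xi_\rho$ on $U(\F_q)$, for each power $q$ of $p$. We call them \emph{Gaussian to order $2r_0$} if, for all $r\le r_0$ and all indices $\rho_s,\rho_s'$,
\[
\lim_{q\to\infty}\frac1{|U(\F_q)|}\sum_{x\in U(\F_q)}\prod_{s=1}^r\xi_{\rho_s}(x)\overline{\xi_{\rho_s'}(x)}=\#\{\pi\in\fS_r:\rho'_{\pi(s)}=\rho_s\text{ for all }s\}.
\]

\begin{lemma}\label{lem:monodromy}
Let $\cW_\rho$ be finitely many lisse $\overline\Q_\ell$-sheaves on $U$, all pure of weight $N$.
\begin{enumerate}
\item Suppose that their trace functions, divided by $q^{N/2}$, are Gaussian to order $20$. Then each $\cW_\rho$ has rank at least $4$, and the geometric monodromy group of $\bigoplus\cW_\rho$ contains $\prod\SL(\cW_\rho)$.
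\item Suppose that the conclusion of (1) holds. Then the proportion of points of $U(\F_q)$ at which Frobenius has a repeated eigenvalue on $\bigoplus\cW_\rho$ tends to $0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Comparing the moments of orders $20$ and $18$ gives $10!\le(\operatorname{rank}\cW_\rho)^2\cdot9!$, so the rank is at least $4$.

By Deligne \cite{De}, the geometric monodromy group of a pure lisse sheaf has semisimple identity component. In weight zero, the mean of the trace over $U(\F_{p^a})$ is $\sum_j\omega_j^a+o(1)$, where the $\omega_j$ are the Frobenius eigenvalues on the geometric invariants and $|\omega_j|=1$. Along a subsequence all $\omega_j^a$ tend to $1$. So if the mean converges, its limit is the dimension of the invariants. Hence the geometric endomorphism algebras of $\cW_\rho^{\otimes2}$ and $\cW_\rho^{\otimes4}$ have dimensions $2$ and $24$, and $\cW_\rho\otimes\cW_{\rho'}$ is geometrically irreducible for $\rho\ne\rho'$.

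By Larsen's alternative \cite{K2}, the value $2$ implies that the monodromy group of $\cW_\rho$ is finite or contains $\SL(\cW_\rho)$. By \cite[Corollary 2]{BNRT}, which builds on \cite{GT}, no finite subgroup of $\operatorname{GL}_r(\mathbb C)$ with $r\ge4$ has mean of $|\Tr|^8$ equal to $24$. So the group contains $\SL(\cW_\rho)$. For $\rho\ne\rho'$, the sheaf $\cW_{\rho'}$ is not a rank one twist of $\cW_\rho$ or of its dual, since $\cW_\rho\otimes\cW_{\rho'}$ would then be reducible. The Goursat--Kolchin--Ribet criterion \cite[Proposition 1.8.2]{K1} now gives the product.

(2) Let $\Sigma_0\subseteq\Sigma$ be the images of the geometric and arithmetic fundamental groups. They are compact $\ell$-adic Lie groups. Let $\operatorname{disc}(x)$ be the discriminant of the characteristic polynomial of $x\in\Sigma$. The Zariski closure of a nonempty open subset of $x\Sigma_0$ contains a coset of $\prod\SL(\cW_\rho)$, and so contains an element with distinct eigenvalues. Therefore the zeros of the analytic function $\operatorname{disc}$ have Haar measure zero in every coset $x\Sigma_0$.

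The measure of $\{x'\in x\Sigma_0:|\operatorname{disc}(x')|_\ell\le\ell^{-j}\}$ is a locally constant function of $x$, and it decreases to $0$ as $j\to\infty$. By compactness it does so uniformly in $x$. For fixed $j$ the condition is defined on a finite quotient of $\Sigma$, so the Chebotarev density theorem gives (2).
\end{proof}

For the rest of this section we assume the hypotheses of Theorem \ref{thm:generic}. Let $\mathbb A$ be the affine space of Laurent polynomials supported on $\Pi$. Define $\mu\colon\mathbb G_m^N\to\mathbb A^\vee$ by $\mu(y)(f):=G(y)$.

\begin{lemma}\label{lem:fibres}
Let $r\le11$, and suppose that $\mu(y^1)+\dots+\mu(y^r)=\mu(z^1)+\dots+\mu(z^r)$ for points $y^s,z^s\in(\overline\F_p^*)^N$. Let $Z_i$ be the set of values taken by the $2rd_i$ coordinates $y^s_{i,j}$ and $z^s_{i,j}$. Then one of the following holds.
\begin{enumerate}
\item $\sum_i|Z_i|<rN$.
\item For each $i$ the $y^s_{i,j}$ are distinct, and there are unique $\pi\in\fS_r$ and $h_1,\dots,h_r\in\Gamma$ with $z^{\pi(s)}=h_sy^s$ for all $s$.
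\end{enumerate}
\end{lemma}

\begin{proof}
Let $\nu$ be the formal sum $\sum_{s,l}([y^s_{(l)}]-[z^s_{(l)}])$ of points of $\prod_iZ_i$, with coefficients in $\F_p$. By hypothesis, $\nu$ annihilates all monomials in a box with $22d_i\ge|Z_i|$ consecutive exponents in the $i$-th direction. A tensor product of invertible Vandermonde matrices is invertible, so $\nu=0$.

Project $\nu$ to $Z_i$. Since $p\nmid d/d_i$, we get $\sum_{s,j}([y^s_{i,j}]-[z^s_{i,j}])=0$ modulo $p$. So every element of $Z_i$ occurs at least twice. If some element occurs more often, then (1) holds. Otherwise, since $p$ is odd, each element occurs once among the $y^s_{i,j}$ and once among the $z^s_{i,j}$.

In that case the $rd$ points $y^s_{(l)}$ are distinct, and so are the $z^s_{(l)}$. As $\nu=0$, there is a unique permutation $h$ of $\{1,\dots,r\}\times\Z/d\Z$ matching the two lists. In either list, the points indexed by $(s,l)$ and $(s',l')$ have the same $i$-th coordinate exactly when $s=s'$ and $l\equiv l'\pmod{d_i}$. So $h$ preserves these $n$ equivalence relations. They generate the relation $s=s'$, because $\gcd(d_1,\dots,d_n)=1$. Hence $h(s,l)=(\pi(s),h_sl)$ with $h_s\in\Gamma$, which is (2).
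\end{proof}

\begin{lemma}\label{lem:gauss}
The functions $\xi_\rho(f):=q^{-N/2}c_1(\varepsilon_\rho)$ on $\mathbb A(\F_q)$, for $\rho\in\cR$, are Gaussian to order $22$.
\end{lemma}

\begin{proof}
Let $r\le11$ and $g_s,g_s'\in\Gamma$. By orthogonality of additive characters, the mean over $f$ of $\prod_sS_1(g_s)\overline{S_1(g_s')}$ is the number of solutions of $\sum\mu(y^s)=\sum\mu(z^s)$ with $y^s\in W_1(g_s)$ and $z^s\in W_1(g_s')$.

For such a solution, each $Z_i$ is stable under the $q$-th power map, and so is the set of roots of a monic polynomial over $\F_q$. Hence case (1) of Lemma \ref{lem:fibres} contributes $O(q^{rN-1})$ solutions.

In case (2) we must have $g'_{\pi(s)}=h_sg_sh_s^{-1}$, since $hW_1(g)=W_1(hgh^{-1})$ and the $y^s_{i,j}$ are distinct for each $i$. Conversely, every $(\pi,h_1,\dots,h_r)$ with this property contributes $q^{rN}+O(q^{rN-1})$ solutions. So the mean is
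\[
q^{rN}\Big(\sum_{\pi\in\fS_r}\prod_s\#\{h\in\Gamma:hg_sh^{-1}=g'_{\pi(s)}\}+O(q^{-1})\Big).
\]
By \eqref{eq:class}, $\xi_\rho=(-1)^Nq^{-N/2}|\Gamma|^{-1}\sum_g\chi_\rho(g)\sgn(g)S_1(g)$. The lemma follows from the orthonormality of the characters $\chi_\rho\cdot\sgn$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:generic}]
By Lemma \ref{lem:fibres} with $r=1$, the fibre product of $\mu$ with itself has dimension $N$. Thus $\mu$ is semismall, which puts $R\mu_!\overline\Q_\ell[N]$ in perverse degrees $\le0$. Since $\mu$ is affine, this complex is also in perverse degrees $\ge0$.

The Fourier transform preserves perversity and purity \cite{KL}. Up to shift, the transform of $R\mu_!\overline\Q_\ell$ has stalks $H_c^\bullet(\mathbb G_m^N,\mathcal L_\psi(G))$. Therefore, on a dense open $U\subseteq\mathbb A$, these groups vanish outside degree $N$, and in degree $N$ they form a lisse sheaf $\cV$. It is mixed of weights at most $N$ \cite{De}.

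Let $\Gamma$ act on $\cV$ by pullback, multiplied by $\sgn$, and let $\cV_\rho$ be the image of $\varepsilon_\rho$. The set $W_k(g)$ is the set of $\F_{q^k}$-points of a twisted form of the torus, to which $G$ descends. By Grothendieck's trace formula for that form, $c_k(g)=\Tr(g\Frob_q^k\mid\cV_f)$ for $f\in U(\F_q)$. So \eqref{eq:Prho} shows that
\[
P_\rho(T)=\det(I-T\Frob_q\mid\cV_{\rho,f}),
\]
which is a polynomial.

Let $\cW_\rho$ be the weight $N$ quotient of $\cV_\rho$, which is lisse \cite[3.4.1]{De}. Its normalized trace is $\xi_\rho+O(q^{-1/2})$. The complement of $U(\F_q)$ has density $O(q^{-1})$. By H\"older's inequality and the boundedness of the moments of order $22$, removing it does not change the limits of the moments of order at most $20$. Thus Lemma \ref{lem:monodromy} applies to the $\cW_\rho$, and this proves (1).

In case (2a), almost all $f$ are $\bd$-non-degenerate with polytope $\Pi$, as this is an open condition. The origin is interior to $\Delta$, because $\Delta$ contains a segment around the origin on each coordinate axis. So $\cV_f$ is pure of weight $N$ by Denef and Loeser \cite{DL}.

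In case (2b), the coordinates of $\mu$ include nonzero multiples of the power sums $\sum_jy_{i,j}^{\pm m}$ for $1\le m\le d_i$. As $p>d_i$, Newton's identities show that $\mu$ is finite. Then $R\mu_!\overline\Q_\ell$ is pure, and so is its Fourier transform. Hence $\cV$ is pure of weight $N$.
\end{proof}

\section{Optimality of the Hodge polygons}\label{sec:sharp}

We now prove Theorem \ref{thm:sharp}, whose hypotheses imply $p\nmid2d\delta$. If $\Delta(f)=\Pi_\delta$, then $\Delta$ is the $N$-dimensional cross-polytope of radius $\delta$, and $w(u)=\sum_v|u_v|/\delta$. The right side of \eqref{eq:char} is then a product over the cycles of $g$ on $Y$. A cycle of length $c$ contributes $(1-t^c)(1+t^{c/\delta})/(1-t^{c/\delta})$, which equals $2\delta$ at $t=1$. So for $\bd$-non-degenerate $f$,
\begin{equation}\label{eq:rank}
\deg P_\rho=\text{the multiplicity of $\rho$ in }(\Q^{2\delta})^{\otimes Y}.
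\end{equation}

The polynomial $f_0:=\sum_i(x_i^\delta+x_i^{-\delta})$ unfolds to $\sum_{i,j}(d/d_i)(y_{i,j}^\delta+y_{i,j}^{-\delta})$, which is non-degenerate. So the $\bd$-non-degenerate $f$ with $\Delta(f)=\Pi_\delta$ form a dense open set $U$. On all of $U$ the $\ell$-adic cohomology is concentrated in degree $N$, where it forms a lisse sheaf $\cV$, pure of weight $N$ \cite{DL, Fu}. As in the last section, $P_\rho$ is the characteristic polynomial on $\cV_\rho$.

Let $U_n$ be the affine space of polynomials $f_0+f_1$ with $f_1$ supported on $[-10,10]^n$. When $\delta>10n$, this cube is interior to $\Pi_\delta$, and so $U_n\subset U$.

\begin{lemma}\label{lem:nested}
In case \textup{(ii)}, the normalized traces of the nonzero $\cV_\rho$ on $U_n$ are Gaussian to order $20$.
\end{lemma}

\begin{proof}
We show by induction on $n$ that these normalized traces have the form
\begin{equation}\label{eq:clt}
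\xi_\rho(f)=-q^{-1/2}\sum_{x\in\F_q^*}\phi_\rho\big(f(x,\cdot)\big).
\end{equation}
Here the $\phi_\rho$ are bounded functions on $U_{n-1}(\F_q)$ which are orthonormal in the limit $q\to\infty$, and which satisfy $\phi_\rho(f'+c)=\psi(\Tr_{\F_q/\F_p}(dc))\,\phi_\rho(f')$ for constants $c$.

Let us first check that \eqref{eq:clt} implies the lemma. Since $p\nmid2d$, the functions $\phi_\rho$ and $\phi_\rho\phi_{\rho'}$ have mean zero. By interpolation, the specializations $f(x,\cdot)$ at any $20$ distinct values of $x$ are independent and uniformly distributed in $U_{n-1}(\F_q)$. Expand a moment of order $2r\le20$ as a sum over $2r$-tuples of values of $x$. A tuple in which some value occurs once contributes zero. Of the others, only $O(q^{r-1})$ have a value occurring more than twice. In the remaining tuples the values are paired, and a pair contributes in the limit only if it joins $\phi_\rho$ to $\overline{\phi_\rho}$. This gives the Gaussian value.

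For $n=1$, the space $U_0$ consists of the constants, and we take $\phi(c)=\psi(\Tr_{\F_q/\F_p}c)$. Now let $n>1$. We have $d_1=1$. Put $m:=d_2$, and use primes for the objects attached to $(d_2/m,\dots,d_n/m)$. Grouping $l$ by its residue modulo $m$ shows that $\Gamma=\Gamma'^{\,m}\rtimes\fS_m$. It also shows that, on the fibre $y_{1,0}=x$, the polynomial $G$ is a sum of $m$ copies of the unfolding of $f(x,\cdot)$, in disjoint variables.

By the K\"unneth formula, the cohomology of this fibre is $(\cV'_{f(x,\cdot)})^{\otimes m}$. The group $\fS_m$ permutes the factors, since the twist by $\sgn$ cancels the Koszul signs. By Lemma \ref{lem:wreath}, each $\rho\in\cR$ is $\rho'^{\,\otimes m}\otimes\lambda$, with $\rho'\in\cR'$ and $\lambda$ a hook of size $m$. Its multiplicity space in $\cV'^{\,\otimes m}$ is the Schur functor $\mathbb S_\lambda(\cV'_{\rho'})$. So \eqref{eq:clt} holds with $\phi_\rho$ the normalized trace of this sheaf, which has the required behavior under adding constants. If this sheaf is zero, then so is $\cV_\rho$, and we discard $\rho$.

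By induction and Lemma \ref{lem:monodromy}, the geometric monodromy group on $U_{n-1}$ contains the product of the groups $\SL(\cV'_{\rho'})$. By \eqref{eq:rank}, the rank of $\cV'_{\rho'}$ is divisible by $2\delta$, because $\Gamma'$ fixes a point of $Y'$. As $\delta\nmid d$, this rank is neither $1$ nor $m$. So each nonzero $\mathbb S_\lambda(\cV'_{\rho'})$ is a nontrivial irreducible representation of the factor $\SL(\cV'_{\rho'})$, and distinct partitions of $m$ give distinct representations. These sheaves are thus geometrically irreducible and pairwise non-isomorphic. By \cite{De}, the $\phi_\rho$ are orthonormal in the limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
In case (i), $\Pi_\delta$ contains $\prod_i[-11d_i,11d_i]$, and coprimality follows from Theorem \ref{thm:generic}(2a). In case (ii), Lemmas \ref{lem:nested} and \ref{lem:monodromy}(1) show that the geometric monodromy group on $U_n$ contains $\prod\SL(\cV_\rho)$. The group on $U$ is at least as large, so Lemma \ref{lem:monodromy}(2) gives coprimality.

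The restrictions of the unfolding of $f_0$ to the facets of $\Delta$ are diagonal. As $p\equiv1\pmod\delta$, Stickelberger's theorem and Wan's facial decomposition theorem \cite{W1} show that this unfolding is ordinary. That is, its Newton polygon equals \eqref{eq:HPeps} for $\varepsilon=1$. Being ordinary is an open condition on non-degenerate polynomials with a given polytope \cite{W1}, so $G$ is ordinary for almost all $f$.

For any idempotent $\varepsilon$, the Newton and Hodge slopes on $V$ are the unions of those on $\varepsilon V$ and on $(1-\varepsilon)V$. Both summands satisfy the bound \eqref{eq:HPeps}. So equality on $V$ forces equality on each summand, and in particular for $P_\pm$.
\end{proof}

\section{Examples}\label{sec:examples}

\paragraph{An explicit pole.} Let $p$ be odd, $\bd=(1,2)$, and $f=x_1(x_2+c+x_2^{-1})$ with $c\ne0,\pm2$. Then
\[
G=y_{1,0}\,(y_{2,0}+y_{2,0}^{-1}+y_{2,1}+y_{2,1}^{-1}+2c)
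\]
is non-degenerate, and $\Gamma=\{1,\sigma\}$. The series \eqref{eq:char} is $(1+t)^2$ for $g=1$ and $1+t^2$ for $g=\sigma$. So $h_+=1+t+t^2$ and $h_-=t$.

We can confirm this directly. Let $s$ and $\nu$ be the trace and norm of $x_2\in\F_{q^{2k}}^*$ over $\F_{q^k}$. The trace of $x_2+c+x_2^{-1}$ vanishes exactly when $\nu\ne-1$ and $s=-2c\nu/(1+\nu)$. Each pair $(s,\nu)$ comes from $1-\chi(s^2-4\nu)$ elements $x_2$, where $\chi$ is the quadratic character. Hence the number of such $x_2$ is $q^k-1+a_k$, where $a_k$ is the trace of Frobenius over $\F_{q^k}$ of the elliptic curve $z^2=\nu(c^2\nu-(1+\nu)^2)$. Summing over $x_1$ gives $S_k(f,\bd)=q^ka_k-q^k+1$, and so
\[
L(\bd,f/\F_q,T)^{-1}=\frac{(1-T)(1-qa_1T+q^3T^2)}{1-qT}.
\]

\paragraph{Pairwise coprime extensions.} Here $\Gamma=\prod_i\fS_{d_i}$, and $\cR$ consists of the tensor products of hooks. By \eqref{eq:rank} and Pieri's rule, in the setting of Theorem \ref{thm:sharp} the number of zeros and poles of the $L$-function is, for almost all $f$, exactly
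\[
\prod_{i=1}^n\frac12\Big(\text{the coefficient of $z^{d_i}$ in }\Big(\frac{1+z}{1-z}\Big)^{2\delta}\Big).
\]
For comparison, $H^N(B,D)$ has dimension $(2\delta)^N$.

\paragraph{Polytopes with no non-degenerate member.} Let $n=2$ and $d_1,d_2>1$. Suppose that $\Delta(f)$ has a vertex $u$ with $u_1u_2\ne0$. The part of $G$ on the corresponding face of $\Delta$ is a multiple of $(\sum_jy_{1,j}^{u_1})(\sum_jy_{2,j}^{u_2})$. This is singular wherever both factors vanish, so $f$ is not $\bd$-non-degenerate. Theorem \ref{thm:generic}(2b) still applies, for instance to large squares centered at the origin.

\paragraph{Small polytopes.} Let $p$ be odd, $\bd=(1,2)$ and $\Delta(f)=\Pi_1$. Then $f$ is a sum of two one-variable polynomials, so $S_k(f,\bd)$ factors and $L^{-1}$ is a polynomial of degree $4$. However, \eqref{eq:rank} gives $\deg P_+=6$ and $\deg P_-=2$. Thus Theorem \ref{thm:generic} fails without a hypothesis on the size of $\Pi$.

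\end{document}
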